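\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\E}{\mathcal E}

\title[Components of T-curves and T-surfaces]
{A short proof of the volume bounds for T-curves and T-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pasquereau's bounds on the number of connected
components of T-curves and T-surfaces. For surfaces, the affine planes of a
real phase structure are viewed as squares and glued into a closed surface,
whose Euler characteristic provides the required count. The constant obtained
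is slightly better, and it excludes asymptotically maximal families of
T-surfaces from ambient dimension $41$ on, instead of $65$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Combinatorial patchworking, which goes back to Viro \cite{Viro}, builds a
hypersurface in a real toric variety from signs placed on the vertices of a
triangulated lattice polytope $\Delta$. For convex unimodular triangulations,
Renaudineau and Shaw \cite{RS} bounded the Betti numbers of this hypersurface
by sums of Hodge numbers. They encode the signs in a real phase structure, a
notion which makes sense in every codimension \cite{RRS}. Brugall\'e, L\'opez
de Medrano and Rau \cite{BLR} attached a T-manifold to any real phase
structure on a unimodular triangulation, convex or not, and extended the
bounds to this setting. For a T-manifold $X$ of codimension $k$ with smooth
Newton polytope $\Delta$, they read
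\begin{equation}\label{hodge}
  b_p(X)\le \sum_q h^{p,q}(Y^k_\Delta),
\end{equation}
with $Y^k_\Delta$ a smooth complex complete intersection of $k$ hypersurfaces
of Newton polytope $\Delta$. A family of T-manifolds with Newton polytopes
$d\Delta$, $d\ge1$, is \textbf{asymptotically maximal} on $\Delta$ if, for each
$p$, the two sides of \eqref{hodge} are equivalent as $d\to\infty$.

Pasquereau \cite{Pas} showed that \eqref{hodge} is not asymptotically sharp for
curves and surfaces of large codimension, by bounding $b_0(X)$ in terms of the
lattice volume $\Vol(\Delta)$. We reprove this main theorem
\cite[Theorems 1.3, 4.10 and 4.14]{Pas} in the following form.

\begin{theo}\label{main}
Let $X$ be a T-manifold whose Newton polytope $\Delta$ is smooth of dimension
$n$. If $X$ has codimension $0$, assume that $\Vol(\Delta)\ge2$.
\begin{itemize}
\item If $X$ is a T-curve, then
\[ b_0(X)\le \frac{n+1}{3}\Vol(\Delta). \]
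\item If $X$ is a T-surface, then
\[ b_0(X)\le \frac{2n^2+2n+3}{18}\Vol(\Delta)
        \le \frac{7n^2+5n+12}{60}\Vol(\Delta). \]
\end{itemize}
\end{theo}

The last constant is that of \cite[Theorem 4.14]{Pas}; the introduction of
\cite{Pas} states a weaker version, with denominator $30$. It exceeds our
constant by $(n-2)(n-3)/180$, which is non-negative for every integer $n$. The
assumption in codimension $0$ only removes two cases in which the inequalities
are false (Remark~\ref{codim0}).

The new constant lowers the threshold $n\ge65$ of \cite[Corollary 1.5]{Pas}.

\begin{coro}\label{asympt}
A smooth lattice polytope of dimension $n\ge41$ carries no asymptotically
maximal family of T-surfaces.
\end{coro}

We keep from \cite{Pas} the idea of counting the cells and the triangular cells
of $X$, and of comparing these numbers with what a single component needs.
Nearly all the work there lies in the two counts. They are obtained in every
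codimension, using restrictions and projections of real phase structures, an
adjacency lemma, a lemma on paths of simplices, a description of the simplicial
orthants, and four inductions. A second route, pointed out in \cite{Pas}, is to
pass to oriented matroids by \cite{RRS}, apply the representation theorem of
Folkman and Lawrence \cite{FL}, and quote the classical counts for pseudoline
arrangements \cite{Gru}.

Our proof takes neither route and uses no induction. For a T-surface, the real
phase structure assigns four orthants to each face of codimension $2$ of an
$n$-simplex, and we regard them as the vertices of a square. These squares glue
into a closed non-orientable surface, and both counts can be read on it. The
only result quoted in the proof of Theorem~\ref{main} is the following standard
fact \cite[Section 3.1]{MT}: \emph{gluing the edges of finitely many polygons in
pairs gives a closed surface, and if this surface is connected and
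non-orientable, its Euler characteristic is at most $1$.}

Some ingredients are known in other forms. Lemma~\ref{band} is the necklace
property of \cite[Section 2.3]{RRS}, with the same proof (see also
\cite[Lemma 3.6]{Pas}). The surface made of squares is dual to the pseudoline
arrangement of the second route, and the triangle count adapts the classical
observation that two triangles of such an arrangement share no edge. The better
constant comes from a divisibility argument, Lemma~\ref{five}, which also
repairs a miscalculation in \cite{Pas} (Remark~\ref{slip}).

\subsubsection*{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:def} recalls the definitions and replaces a T-manifold
by a graph.
\item Section~\ref{sec:local} contains the two counts over one simplex.
\item Section~\ref{sec:bounds} proves Theorem~\ref{main} and
Corollary~\ref{asympt}.
\end{itemize}

\section{T-manifolds and their cells}\label{sec:def}

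\subsection{Real phase structures}

Our conventions are those of \cite{BLR,Pas}. Let $\Delta\subset\mathbb R^n$ be
a smooth $n$-dimensional lattice polytope and $\Gamma$ a unimodular
triangulation of $\Delta$, so that $\Gamma$ has $\Vol(\Delta)$ simplices of
dimension $n$. The set $\mathcal Q^n$ of orthants is an affine space over
$(\mathbb F_2^n)^\vee$. If $\sigma$ is a simplex of $\Gamma$ or a face of
$\Delta$, then $T_2^\perp(\sigma)\subset(\mathbb F_2^n)^\vee$ is the space of
linear forms which vanish modulo $2$ on the differences of lattice points of
$\sigma$.

\begin{defi}
A $k$-real phase structure $\E$ assigns to each $k$-simplex $\sigma$ of
$\Gamma$ a coset $\E(\sigma)\subset\mathcal Q^n$ of $T_2^\perp(\sigma)$,
subject to the \textbf{parity condition}: given an orthant $s$, every
$(k+1)$-simplex has an even number of facets $\sigma$ with $s\in\E(\sigma)$.
\end{defi}

For any simplex $\tau$, let $\E(\tau)$ be the union of the $\E(\sigma)$ over
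the $k$-faces $\sigma$ of $\tau$. Take a copy $s(\Delta)$ of $\Delta$ for each
$s\in\mathcal Q^n$, and identify the copies $s(P)$ and $s'(P)$ of a face $P$ of
$\Delta$ whenever $s'-s\in T_2^\perp(P)$. Call the result $\widetilde\Delta$.
For $s\in\E(\tau)$, let $C(\tau,s)$ be the full subcomplex of the barycentric
subdivision of $s(\tau)$ spanned by the barycenters of those faces $s(\sigma)$
for which $s\in\E(\sigma)$. The \textbf{T-manifold}
$X=X_\E\subset\widetilde\Delta$, of codimension $k$ and Newton polytope
$\Delta$, is the union of all the $C(\tau,s)$. It is a T-curve if $k=n-1$ and a
T-surface if $k=n-2$.

\begin{Rem}\label{codim0}
If $k=0$, then $X=\widetilde\Delta$. This space is connected, since all the
copies of a vertex of $\Delta$ are identified. The constants of
Theorem~\ref{main} equal $2/3$ for curves with $n=1$, and $5/6$ for surfaces
with $n=2$. The bounds therefore hold if and only if $\Vol(\Delta)\ge2$.
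\end{Rem}

From now on we assume $1\le k\le n-1$.

\subsection{The adjacency graph}

Given an $n$-simplex $\tau$ of $\Gamma$, we write $F_0,\dots,F_n$ for its
facets. As $\tau$ is unimodular, the barycentric coordinate vanishing on $F_i$
is an integral affine function. Let $e_i\in(\mathbb F_2^n)^\vee$ be its linear
part modulo $2$. The $e_i$ sum to zero and any $n$ of them form a basis, so
\begin{equation}\label{relation}
  \sum_{i\in I}e_i=0 \iff I=\emptyset \ \text{ or }\ I=\{0,\dots,n\}.
\end{equation}
In particular, as $n\ge2$, they are non-zero and pairwise distinct. For a face
$\sigma$ of $\tau$, the space $T_2^\perp(\sigma)$ is spanned by the $e_i$ with
$\sigma\subset F_i$.

A \textbf{cell} over $\tau$ is a pair $(\tau,s)$ with $s\in\E(\tau)$. Its
\textbf{sides} are the facets $F_i$ with $s\in\E(F_i)$. Its \textbf{neighbor}
across a side $F_i$ is
\begin{itemize}
\item the pair $(\tau',s)$, if $F_i=\tau\cap\tau'$ for another $n$-simplex
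$\tau'$;
\item the pair $(\tau,s+e_i)$, if $F_i\subset\partial\Delta$.
\end{itemize}
Since $\E(F_i)$ is invariant under translation by $e_i$, the neighbor is in
both cases a cell with side $F_i$, and its own neighbor across $F_i$ is
$(\tau,s)$. Let $G$ be the graph on the set of all cells in which neighbors are
joined.

\begin{lemma}\label{graph}
The graph $G$ is simple, the degree of a cell is its number of sides, and
$b_0(X)\le b_0(G)$.
\end{lemma}

\begin{proof}
Two $n$-simplices of $\Gamma$ have at most one common facet, and the $e_i$ are
non-zero and distinct. So the neighbors of a cell across its various sides
differ from each other and from the cell itself.

The sets $C(\tau,s)$ attached to the cells cover $X$. Each is connected, being
a cone with apex the barycenter of $s(\tau)$. If $F_i\subset\partial\Delta$,
then $s(F_i)=(s+e_i)(F_i)$ in $\widetilde\Delta$. Thus, in both cases, the sets
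attached to $(\tau,s)$ and to its neighbor across $F_i$ share the barycenter of
$s(F_i)$. Each component of $G$ therefore gives a connected subset of $X$.
\end{proof}

\section{T-surfaces over one simplex}\label{sec:local}

In this section $k=n-2$, so $n\ge3$. We set $N=\binom{n+1}{2}$, and we call a
cell with exactly three sides a \textbf{triangle}. We shall prove the following
counts.

\begin{theo}\label{local}
Let $\tau$ be an $n$-simplex of $\Gamma$.
\begin{enumerate}
\item There are at most $N+1$ cells over $\tau$.
\item Each of them has at least three sides, and at most $2N/3$ of them are
triangles.
\end{enumerate}
\end{theo}

\subsection{Squares and bands}

For $i\ne j$, put $S_{ij}=\E(F_i\cap F_j)$. These $N$ sets cover $\E(\tau)$,
and each has the form
\[ S_{ij}=\{s,\ s+e_i,\ s+e_i+e_j,\ s+e_j\}. \]
We view $S_{ij}$ as a square with these four vertices, in this cyclic order.
Two opposite edges have direction $e_i$ and are called its \textbf{$i$-edges};
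the other two are its $j$-edges. We identify an edge with the pair of its
endpoints. As the $e_i$ are distinct, an $i$-edge can only be an edge of
squares having $i$ as an index. Since $n\ge3$, relation \eqref{relation} also
shows that
\begin{equation}\label{leave}
  \text{for } s\in S_{ij},\qquad s+e_l\in S_{ij}\iff l\in\{i,j\}.
\end{equation}

\begin{lemma}\label{band}
Fix $i$. Every $i$-edge belongs to exactly two squares, and the $n$ squares
$S_{ij}$, $j\ne i$, glued along their $i$-edges, form a M\"obius band.
\end{lemma}

\begin{proof}
Consider the multigraph whose nodes are the $i$-edges and which has, for each
$j\ne i$, one link joining the two $i$-edges of $S_{ij}$. The degree of a node
$\{s,s+e_i\}$ is the number of $j$ with $s\in S_{ij}$. It is positive, and it
is even by the parity condition on $F_i$. Hence there is a cycle. Let
$J\ne\emptyset$ be the set of indices of its links.

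Crossing the link $j$ translates an $i$-edge by $e_j$. So translation by
$\sum_{j\in J}e_j$ preserves an $i$-edge, and this sum is $0$ or $e_i$. By
\eqref{relation}, the set $J$ contains every $j\ne i$ and the sum is $e_i$.
Thus the cycle is the whole multigraph, and going around it once exchanges the
two endpoints of an $i$-edge.
\end{proof}

\subsection{Number of cells}

\begin{proof}[Proof of Theorem~\ref{local}(1)]
Take disjoint copies of the $N$ filled squares, with their vertices labeled by
orthants, and glue equal edges so that the labels match. By Lemma~\ref{band}
the edges are glued in pairs, so we get a closed surface $M$ with $N$ faces and
$2N$ edges. It is connected, because the bands cover it and the bands of
indices $i$ and $j$ share the square $S_{ij}$. It is non-orientable, because it
contains the interior of a M\"obius band. If $V$ is its number of vertices,
then
\[ V-2N+N=\chi(M)\le1. \]
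Each vertex of $M$ carries one label, and every element of $\E(\tau)$ occurs as
a label. Hence $|\E(\tau)|\le V\le N+1$.
\end{proof}

\subsection{Number of triangles}

\begin{proof}[Proof of Theorem~\ref{local}(2)]
We write $s$ for the cell $(\tau,s)$. Let $s\in S_{ij}$. The parity condition
on $F_i$ gives a third index $l$ with $s\in S_{il}$, so $F_i$, $F_j$ and $F_l$
are sides of $s$. If there is no other side, the parity condition on $F_j$
forces $s\in S_{jl}$. A triangle with sides $F_i,F_j,F_l$ is therefore a vertex
of the three squares $S_{ij}$, $S_{il}$ and $S_{jl}$.

Suppose that both endpoints $s$ and $s+e_i$ of an edge are triangles. This edge
lies on two squares $S_{ij}$ and $S_{il}$, so both triangles have the sides
$F_i,F_j,F_l$. Then both belong to $S_{jl}$, contrary to \eqref{leave}. It
follows that each square has at most two triangles among its vertices. The
number $t$ of triangles over $\tau$ thus satisfies $3t\le2N$.
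\end{proof}

\section{Bounding the number of connected components}\label{sec:bounds}

\subsection{The case of T-curves}

\begin{proof}[Proof of Theorem~\ref{main} for T-curves]
Here $k=n-1$. For an $n$-simplex $\tau$, each of the $n+1$ sets $\E(F_i)$ has
two elements. By the parity condition on $\tau$, an element of their union
$\E(\tau)$ lies in at least two of them. So there are at most $n+1$ cells over
$\tau$, and each has at least two sides. By Lemma~\ref{graph}, every component
of $G$ has at least three cells, and $3b_0(X)\le(n+1)\Vol(\Delta)$.
\end{proof}

\subsection{The case of T-surfaces}

We return to $k=n-2$ and $n\ge3$.

\begin{lemma}\label{five}
No component of $G$ is a complete graph on five cells.
\end{lemma}

\begin{proof}
Suppose that $K$ is such a component. Call an $(n-2)$-simplex $\sigma$ of
$\Gamma$ a \emph{corner} of a cell $(\tau,s)$ if $\sigma\subset\tau$ and
$s\in\E(\sigma)$. Each corner of a cell lies in two of its sides, and by
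Lemma~\ref{band} each side contains two of its corners. Every cell of $K$ has
four sides, hence four corners. This gives $20$ pairs formed by a cell of $K$
and one of its corners.

Let $\sigma=F_i\cap F_j$ be a corner of $(\tau,s)\in K$. The other cells of $K$
are the neighbors of $(\tau,s)$, and the neighbor across a side $F_l$ has
$\sigma$ as a corner if and only if $l\in\{i,j\}$. For a neighbor $(\tau',s)$
this holds because $\tau\cap\tau'=F_l$, and for a neighbor $(\tau,s+e_l)$ it is
\eqref{leave}. So $\sigma$ is a corner of exactly three cells of $K$. The $20$
pairs then split into groups of three, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for T-surfaces]
Consider a component of $G$ with $f$ cells, of which $t$ are triangles. We
claim that
\begin{equation}\label{twelve}
  2f+t\ge12.
\end{equation}
The graph $G$ is simple and its degrees are at least $3$, so $f\ge4$. If
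$f\ge6$, the claim is clear. If $f=4$, all degrees equal $3$ and $t=4$. If
$f=5$, the degrees are $3$ or $4$ and their sum is even, so $t$ is even. By
Lemma~\ref{five} it is not zero, so $t\ge2$.

Now add up \eqref{twelve} over the components of $G$. By Lemma~\ref{graph} and
Theorem~\ref{local},
\[
  12\,b_0(X)\le\Bigl(2(N+1)+\frac{2N}{3}\Bigr)\Vol(\Delta)
  =\frac{2(2n^2+2n+3)}{3}\Vol(\Delta). \qedhere
\]
\end{proof}

\begin{Rem}\label{slip}
The proof of \cite[Theorem 4.14]{Pas} uses $4f+t\ge20$ in place of
\eqref{twelve}. It evaluates the bound $\frac{2}{n-1}\binom{n+1}{n-2}$ on the
number of triangles over a simplex as $n(n-1)/3$, whereas this number is
$n(n+1)/3=2N/3$. With the correct value, that argument gives the constant
$(7n^2+7n+12)/60$. Theorem~\ref{main} shows that the stated constant is
nevertheless valid.
\end{Rem}

\begin{proof}[Proof of Corollary~\ref{asympt}]
We make the same comparison as in \cite{Pas}. Let $k=n-2$. By Khovanskii's
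formula \cite{Kho}, the surface $Y^k_{d\Delta}$ has $h^{0,0}=1$, $h^{0,1}=0$
and
\[
  h^{0,2}=\sum_{l=1}^k(-1)^{k-l}\binom kl
  \bigl|\operatorname{int}(ld\Delta)\cap\mathbb Z^n\bigr|.
\]
The number of interior lattice points of $ld\Delta$ is equivalent to
$l^nd^n\Vol(\Delta)/n!$. The sum $\sum_l(-1)^{k-l}\binom kl l^n$ counts the
surjections from an $n$-set onto an $(n-2)$-set, so it equals
$(n-2)!\bigl(\binom n3+3\binom n4\bigr)$. Therefore
\[
  \sum_q h^{0,q}(Y^k_{d\Delta})\sim\frac{(n-2)(3n-5)}{24}\Vol(d\Delta).
\]
This coefficient exceeds $(2n^2+2n+3)/18$ by $(n^2-41n+18)/72$, which is
positive for $n\ge41$. Theorem~\ref{main}, applied to $d\Delta$, concludes the
proof.
\end{proof}

\end{document}
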